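# The Fitness Collapse Threshold of Three-Dimensional Range Expansions at Weak Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequent deleterious mutations can remove the fittest cells from the frontier of a growing population. We locate this transition, as the cost $s$ of a mutation tends to zero, in a lattice model of flat three-dimensional range expansions with $M$ fitness classes. For $2\le M\le[\ln\ln(1/s)]^{2-\epsilon}$, we prove that the critical mutation rate is asymptotic to
$$\frac{4\pi}{3\sqrt3}\,\frac{s}{\ln(1/s)}\,\min\{M-1,\ \ln\ln(1/s)\}.$$
The two branches are an error threshold and a spatial Muller's ratchet. The second branch is independent of $M$ and differs from both shapes previously proposed for many classes. We also obtain the fraction of fittest cells in the active phase, with no fitted parameters.

## 1. Introduction

When a tumor or a microbial colony grows only in a thin surface layer, each cell competes with just a few neighbors. Selection may then fail to purge deleterious mutations, however large the population is. Well-mixed populations can lose their fittest class in two ways: deterministically, at an error threshold [1], or through number fluctuations, as in Muller's ratchet [2]. We determine when each mechanism operates on a two-dimensional frontier.

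On one-dimensional frontiers, the critical mutation rate scales as $\mu_c\propto s^2$ [3, 4]. Lavrentovich [5] studied two-dimensional frontiers by simulation and scaling arguments. For $M=2$ his data followed the field-theoretic crossover form $\mu_c\propto s/|\ln s|$ [6]. The transition line stopped moving at large $M$, where he fitted $\mu_c\approx0.81s$ using $M=40$. Park, Klatt and Krug [7] later simulated a related model with unboundedly many classes and reported agreement with the logarithmic form.

The closest rigorous results concern two types. Durrett and Zähle [8] identified the logarithmic weakening of selection in the planar biased voter model. Durrett, Liggett and Zhang [9] found the asymptotic critical value of the contact process with fast voting, a continuous-time analogue of $M=2$. Those arguments use monotonicity and duality, and the present model is not monotone for $M\ge3$. For many classes, deterministic limits of a one-dimensional spatial ratchet have been studied in [10, 11].

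Here we prove, for the lattice model of [5], that
$$\mu_c\sim s_{\rm eff}\min\{M-1,\ell\},\qquad s_{\rm eff}=\frac{4\pi}{3\sqrt3}\frac sL,\qquad L=\ln\frac1s,\qquad \ell=\ln L.\tag{1}$$
The second branch has a simple heuristic explanation. During the selection time $1/s_{\rm eff}$, diffusion mixes about $L$ independent families. A fraction $e^{-\mu/s_{\rm eff}}$ of the cells is free of mutations, and this amounts to less than one family when $\mu>\ell s_{\rm eff}$. A similar criterion marks a crossover in the speed of the well-mixed ratchet [12, 13]. On an infinite frontier, one must also decide whether surviving patches can recolonize the rest.

Section 2 defines the model and states the result. Section 3 derives a coarse-grained description with error bounds, and section 4 studies its mean-field version. We treat the active phase in section 5 and fitness collapse in section 6. Section 7 compares the result with [5] and describes what remains open.

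## 2. The Model

Generations are infinite triangular lattices of unit spacing, stacked in a hexagonal close packing. Each site holds a cell of class $m\in\{0,\dots,A\}$, where $A=M-1$. It has three possible parents in the preceding layer and copies parent $i$ with probability
$$\frac{(1-s)^{m_i}}{(1-s)^{m_1}+(1-s)^{m_2}+(1-s)^{m_3}}.\tag{2}$$
Its class then increases by one with probability $\mu$, unless it is already $A$. Let $f_m(n)$ be the probability that a site in generation $n$ has class $m$, when all cells start in class 0.

**Theorem.** *Fix $0<\epsilon<1/2$ and put $\theta=\mu/s_{\rm eff}$. For all sufficiently small $s$, the following hold uniformly in $\mu$ and in $2\le M\le\ell^{2-\epsilon}$.*

*(a) If $\theta\le(1-\epsilon)\min\{A,\ell\}$, then $f_0(n)=(1+o(1))\pi_0$ as $s\to0$, uniformly in $n\ge2\ell^2/s_{\rm eff}$, where*
$$\frac1{\pi_0}=\sum_{j<A}\frac{\theta^j}{j!}+\frac{\theta^A}{(A-1)!\,(A-\theta)}.\tag{3}$$

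*(b) If $\theta\ge(1+\epsilon)\min\{A,\ell\}$, then $f_m(n)\to0$ exponentially in $n$ for every $m<A$.*

Below, $C$ and $c$ are positive constants that may depend on $\epsilon$. A quantity is *negligible* if it is $O(L^{-k})$ for every $k$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. If a property holds w.o.p. at each site, Markov's inequality shows that the exceptional sites contribute negligibly to any given weighted average, w.o.p. Estimates are uniform in the initial configuration unless one is specified.

Put $\beta=As$. Each probability (2) is at least $(1-\beta)/3$, so we can build the process from independent variables at the sites. Each site has:

- an arrow to a uniformly chosen parent;
- a selection flag with probability $\beta$;
- a mutation flag with probability $\mu$.

A site without a selection flag copies along its arrow. A site with one uses an extra random number and the remaining probabilities in (2). The *potential ancestors* of a site are found by following arrows and branching to all three parents at selection flags.

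Following arrows alone gives coalescing random walks, which we call *lineages*. The difference of two independent such walks stays put with probability $1/3$ and moves to each neighbor with probability $1/9$. By the local central limit theorem, its $n$-step return probability is $3\sqrt3/(4\pi n)+O(n^{-2})$.

Let $\tau=\lceil s^{-1}e^{-\ell^2}\rceil$, and let $q$ be the probability that lineages from adjacent sites stay apart for $\tau$ steps. Then $2q/3$ is a non-return probability for the difference walk, and the last-exit decomposition [14] gives
$$\gamma\equiv\frac23q=\frac{4\pi}{3\sqrt3\,L}\left[1+O(\ell^2/L)\right].\tag{4}$$

From now on we use $\sigma=\gamma s$ in place of $s_{\rm eff}$, and $\theta=\mu/\sigma$. By (4), this does not affect the theorem. We multiply times by $\sigma$ and lengths by $\sqrt\sigma$, so that lineages have diffusion constant $D=1/12$. Times are rounded to whole generations where needed. The quantities $\tau\sigma$ and $\tau\beta$ are negligible, as is $\tau\mu$ when $\mu\le sL$.

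## 3. Coarse-Grained Description

In this section $\theta\le2A$. We adapt the local averaging method developed for voter models [15], keeping track of errors at low density.

Define the mutation–selection matrix $W$ by
$$(Wy)_j=-jy_j-\theta y_j\mathbf 1_{j<A}+\theta y_{j-1},\qquad y_{-1}=0,$$
and write $|y|=\sum_j|y_j|$. Let $Q$ be the law of the separation after $\tau$ steps of two adjacent lineages conditioned to stay apart, averaged over the six initial directions. It is symmetric and bounded by $C/(q\tau)$. Set
$$\hat u_j(x,t)=\sum_yQ(y-x)\mathbf 1\{m(y,t)=j\},\qquad \hat m=\sum_jj\hat u_j.$$

Call $\phi_j(x,t)$ *tame* if it and its derivatives up to third order are bounded by $L^Ce^{-|x-x_0|}$ for some $x_0$. Write $\langle\phi\rangle=\sigma\sum_x\phi_{m(x,t)}(x,t)$ and $\hat\phi=\sum_j\phi_j\hat u_j$. Define
$$b(\phi)=\langle(\partial_t+D\nabla^2+W^{\mathsf T}+\hat m)\phi\rangle,\qquad v(\phi,\psi)=\gamma\langle\phi\,(\psi-\hat\psi)\rangle.\tag{5}$$

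**Lemma 1.** *For tame functions and bounded time intervals, the processes $\langle\phi\rangle$ have compensators $\int b\,dt$ and predictable covariations $\int v\,dt$, up to errors of negligible mean absolute value. Itô's formula holds in expectation, with negligible error, for functions of them with three bounded derivatives.*

*Proof.* At each site let
$${\rm Cov}(\phi,\psi)=\frac19\sum_{i<j}(\phi_{m_i}-\phi_{m_j})(\psi_{m_i}-\psi_{m_j})$$
be the covariance over the three parents. By (2), the mean of $\phi$ over the chosen parent is its plain average minus $s\,{\rm Cov}(\phi,m)$, up to $O(s^2A^2\max_j|\phi_j|)$. Taylor expansion of the plain average, together with the mutation step, gives the derivative terms and the $\theta$ terms in $b$. Sites are updated independently, so the covariation per unit time is $\sigma\sum_x{\rm Cov}(\phi,\psi)$, up to a negligible error.

Now condition on the configuration $\tau$ generations earlier and follow the lineages of two parents. They meet a flag with negligible probability, and their mean displacement is negligible. If they merge, they contribute nothing. Up to negligible errors, the conditional mean of $\sigma\sum_x{\rm Cov}(\phi,\psi)$ is therefore
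$$\frac{q\sigma}3\sum_{y,y'}Q(y'-y)(\phi_{m(y)}-\phi_{m(y')})(\psi_{m(y)}-\psi_{m(y')}),$$
which equals $\gamma\langle\phi(\psi-\hat\psi)\rangle$ by the symmetry of $Q$. Taking $\psi_j=j$ and using $s\gamma=\sigma$ gives the selection term $\hat m-m$ in $b$.

The differences between the true rates and these conditional means are bounded by $L^C$ and are orthogonal at lags exceeding $\tau$. Their time integrals thus have root mean square at most $L^C\sqrt{\tau\sigma}$, which is negligible.

For Itô's formula, expand to second order in each generation. The remainder has mean $O(L^C\sigma^{3/2})$. The derivatives may be evaluated $\tau$ generations earlier, because $\langle\phi\rangle$ changes by $O(L^C\sqrt{\tau\sigma})$ in mean during that time. The same orthogonality argument then applies. ∎

We also use Freedman's exponential supermartingale [16]. If a martingale $\mathcal M$, built site by site, has increments bounded by $1/\lambda$ and predictable variance $\mathcal V$, then w.o.p.
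$$|\mathcal M|\le\lambda\mathcal V+\ell^2/\lambda.\tag{6}$$

Put
$$h=L^{-\epsilon/20},\qquad \eta=h^{1/4},\qquad \zeta=1/(Lh^6).$$
Let $u_j(x,t)$ be the fraction of class $j$ in the window $|y-x|\le h$, $t-h^2\le t'\le t$, weighted by a rescaled smooth bump. Let $\bar m=\sum_jju_j$. The derivatives of $u$ of any fixed order are bounded by $L^C$.

**Lemma 2.** *Let $t\ge h$.*

*(i) At each site $(y,t')$ of the window, $|\hat u(y,t')-u(x,t)|\le h^{1/3}$ w.o.p.*

*(ii) W.o.p., throughout any given unit cube of space-time and for all $j$,*
$$|(\partial_t-D\nabla^2-\bar m)u_j-(Wu)_j|\le\eta u_j+\zeta.\tag{7}$$

*(iii) If all cells start in class 0, then $u_0(\cdot,h)\ge2/3$ on any given unit square, w.o.p.*

*Proof.* Let $n$ be the generation at time $t'$. Let $\omega_i$ be the law in generation $i$ of a lineage started from $Q(\cdot-y)$ in generation $n$. Then $\|\omega_i\|_\infty\le C/\max(q\tau,n-i)$, and these bounds sum to at most $C\ell^2$ over $[t-h,t']$.

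Follow $\sum_x\omega_i(x)\mathbf 1\{m(x)=j\}$ through this interval. Let $d(x)$ indicate that the parents of $x$ are not all of one class. In one step, the drift is at most $\sum\omega_i(\mu+\beta d)$ in absolute value, and the variance is at most $\|\omega_i\|_\infty\sum\omega_i(\mu+d)$.

If $d(x)=1$, the three parental lineages either meet a flag or fail to merge within $s^{-1/4}$ steps. This event has probability at most $C/L$. Such events are independent at separations beyond $Cs^{-1/4}$ lattice spacings, so their $\omega_i$-average has negligible variance. The first $s^{-1/4}$ generations of the process contribute negligibly even if $d\equiv1$.

Hence, w.o.p., the total drift is at most $C\ell^2h$ and the total variance is at most $C\ell^2/L$. By (6) with $\lambda=\sqrt L$, $\hat u_j(y,t')$ is within $C\ell^2h$ of the corresponding average at time $t-h$. By the local central limit theorem, that average varies by $O(\sqrt h)$ as $(y,t')$ ranges over the window. Since $u$ differs negligibly from the window average of $\hat u$, this proves (i), and also (iii) at a fixed point.

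For (ii), apply Lemma 1 to the bump restricted to class $j$. The bump vanishes at both ends of the window, so $\int b\,dt$ equals minus a martingale, up to a negligible error. The variance of this martingale is at most $C\gamma h^{-4}u_j$ plus a negligible term. Equation (6) with $\lambda=Lh^5$ bounds it by $Chu_j+\zeta/2$. By (i), replacing $\hat m$ with $\bar m$ costs at most $Ah^{1/3}u_j$ plus a negligible term. This gives (7) at a fixed point, with room to spare.

A union bound over a grid of mesh $L^{-C}$ completes (ii) and (iii). ∎

## 4. Mean-Field Analysis

In this section and the next we assume the hypothesis of part (a). In particular, $A-\theta\ge\epsilon$. Put
$$T=\sqrt\ell,\qquad\rho=e^{-\theta}\ell^{-10},$$
so that $e^T=L^{o(1)}$ and $\zeta/\rho\le L^{-\epsilon/2}$.

The solution of $\dot y=Wy$ started from unit mass in class $j<A$ has the familiar Poisson form [2, 12]:
$$y_{j+i}=e^{-(j+\theta)t}\frac{[\theta(1-e^{-t})]^i}{i!}\quad(j+i<A),\qquad y_A=\theta\int_0^te^{-A(t-r)}y_{A-1}(r)\,dr.\tag{8}$$
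Let $Z_j=|y|$ and $\lambda_j=\min(j+\theta,A)$. Then
$$\ell^{-1}e^\theta\le e^{\lambda_jt}Z_j(t)\le(1+\theta t)e^\theta.\tag{9}$$
The upper bound always holds. The lower bound holds for $t\ge T$ and $j+\theta<A$, and comes from the term $i=\lfloor\theta\rfloor$.

The mean class at time $T$ satisfies
$$-\dot Z_j(T)/Z_j(T)\ge\lambda_j-o(1).\tag{10}$$
We check this for each component of $y$. Below class $A$ it is immediate from (8). For class $A$, put $a=|A-j-\theta|$ and $\varphi(r)=(1-e^{-r})^{A-j-1}$. Then $e^{\lambda_jt}y_A$ is proportional to one of
$$\int_0^te^{-ar}\varphi(r)\,dr,\qquad\int_0^te^{-ar}\varphi(t-r)\,dr.$$
On $[T/2,T]$ we have $\varphi\ge1/2$ and $\varphi'/\varphi=o(1)$. Splitting either integral at $T/2$ bounds its logarithmic derivative by $4/T+o(1)$. The case $j=A$ of (10) is trivial.

Call a nonnegative function $y(t)$ an *approximate solution* if
$$|\dot y_j-(Wy)_j|\le\eta y_j+2\zeta|y|\quad\text{for all }j.$$
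Write $S_k=\sum_{j\le k}y_j$, and let $k_*\ge0$ be the largest integer with $A-k_*\ge\theta+\epsilon$.

**Lemma 3.** *Approximate solutions have the following properties.*

*(i) If $y_0(0)\ge|y(0)|/2$, then $y_0>\rho|y|$ up to time $T$.*

*(ii) Let $k\le k_*$. If $k<k_*$, assume that $S_{k+1}\ge\rho|y|/2$ on $[0,T]$. If $S_k(T)\le\rho|y(T)|$, then the mean class of $y(T)$ is at least $k+\theta+\epsilon/2$.*

*(iii) If $y_0\ge\rho|y|/2$ on $[0,\ell^2]$, then $y_0/|y|=(1+o(1))\pi_0$ at time $\ell^2$.*

*Proof.* Multiply $y$ by $e^{(k+\theta)t}$, with $k=0$ in (i) and (iii), and let $\Xi=\max_t|y(t)|$. The off-diagonal entries of $W$ are nonnegative, so the errors $\eta y_j$ cost at most factors $e^{\pm\eta t}$. By (9), a unit source in any class $j\ge k$ produces total mass at most $(1+\theta t)e^\theta$.

(i) Normalize $|y(0)|=1$. Then $\Xi\le2(1+\theta T)e^\theta(1+2MT\zeta\Xi)$, so $\Xi\le\ell^2e^\theta$. It follows that $y_0\ge1/3>\rho\Xi$.

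(ii) Normalize $|y(T)|=1$. Since $\dot S_k\ge-\eta S_k-2M\zeta\Xi$, we have
$$S_k\le\kappa\equiv2\rho+\ell^3\zeta\Xi\quad\text{on }[0,T].$$
Let $y^\circ$ be the exact solution at time $T$ started from the components $j>k$ of $y(0)$. Duhamel's formula gives
$$|y(T)-y^\circ|\le2\eta T|y^\circ|+\ell^4e^\theta\kappa.\tag{11}$$

We claim that $\Xi\le L^{o(1)}$. If $k=k_*$, then $A\le k+\theta+2$, so $d|y|/dt\ge-3|y|$ and $\Xi\le e^{3T}$.

If $k<k_*$, then (9) and (11) give
$$\ell^{-1}e^{\theta-T}y_{k+1}(0)\le|y^\circ|\le2+2\ell^4e^\theta\kappa.$$
Also $\dot y_{k+1}\le\theta\kappa+2\zeta\Xi$. Together these yield $S_{k+1}(T)\le L^{o(1)}(\rho+\zeta\Xi)$. The assumption on $S_{k+1}$ implies $\dot S_{k+1}\ge-2S_{k+1}$, so
$$\rho\,\Xi/2\le e^{2T}S_{k+1}(T)\le L^{o(1)}(\rho+\zeta\Xi).$$
The claim follows because $\zeta/\rho\le L^{-\epsilon/2}$.

The right side of (11) is therefore $o(1/A)$. By (10), the mean class of $y^\circ$ is at least $\lambda_{k+1}-o(1)\ge k+\theta+\epsilon-o(1)$. This proves (ii).

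(iii) Normalize $y_0(0)=1$. Then $y_0=1+o(1)$ throughout, and $\Xi\le3/\rho$. At time $\ell^2$, the initial class 0 contributes $(1+o(1))/\pi_0$ to $|y|$, by (8). The other initial classes contribute negligibly by (9), since $\lambda_j\ge\theta+\epsilon$ for $j\ge1$. The sources contribute at most $\ell^Ce^\theta\zeta/\rho=o(1/\pi_0)$. ∎

## 5. The Active Phase

We first show that the composition at a point $(x,t_*)$ is the endpoint of an approximate mean-field solution. Let $B$ be a Brownian motion from $x$ with generator $D\nabla^2$. For a fixed realization of $u$, set
$$y(t)=\mathbb E_B\left[\exp\left(\int_t^{t_*}\bar m(B_{t_*-r},r)\,dr\right)u(B_{t_*-t},t)\right].\tag{12}$$
Then $y(t_*)=u(x,t_*)$, and $\dot y$ is the same weighted average of $(\partial_t-D\nabla^2-\bar m)u$. Since $|u|=1$, the total weight is $|y|$.

For $t_*-t\le\ell^2$, the exponential lies between 1 and $e^{\ell^4}$. Paths that travel farther than $w=\ell^4$ therefore carry negligible weight. Thus $y$ is an approximate solution whenever (7) holds within distance $w$ of $x$. Lower bounds on $S_k(u)$ in that region pass to $S_k(y)/|y|$ with negligible loss.

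Next we show that class 0 can follow any slow path along which (7) holds. Let $\xi(t)$, $t\ge h$, be piecewise linear with speed at most $1/L$. Suppose that (7) holds within distance $L$ of $\xi(t)$, and that $u_0(\cdot,h)\ge2/3$ within distance $L$ of $\xi(h)$.

Fix a smooth nonincreasing function $\chi$ that equals 1 on $(-\infty,0]$, vanishes only at 1, and satisfies $\chi''(1)+\chi'(1)>0$. Define nested barriers
$$\Psi_k(x,t)=\rho\,\chi\big(|x-\xi(t)|/w-3k-3\big),\qquad0\le k\le k_*.$$
Wherever $\Psi_k\ge0$,
$$(D\nabla^2+\epsilon/3-\partial_t)\Psi_k\ge c\rho/w^2>M\zeta.\tag{13}$$
The Laplacian gives this bound near the zero of $\chi$, and the term $\epsilon\Psi_k/3$ gives it elsewhere.

We claim that $S_k(u)>\Psi_k$ at all times, for all $k\le k_*$. Lemma 3(i) proves this up to time $h+T$. Suppose there is a first contact $S_k=\Psi_k$ at a later point. If $k<k_*$, then $S_{k+1}\ge\Psi_{k+1}=\rho$ within distance $w$ during the preceding time $T$. So Lemma 3(ii) applies for every $k\le k_*$, and gives $\bar m\ge k+\theta+\epsilon/2$ at the contact. Summing (7) over $j\le k$ and using (13), we find
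$$(\partial_t-D\nabla^2)S_k\ge(\bar m-k-\theta-\eta)S_k-M\zeta>(\partial_t-D\nabla^2)\Psi_k.$$
This is impossible at a first contact, which proves the claim. Lemma 3(iii) now gives
$$u_0(\xi(t),t)=(1+o(1))\pi_0\qquad(t\ge h+\ell^2).\tag{14}$$

It remains to find such paths, which we do by comparison with oriented percolation [17]. Call a unit cube with time interval $[j,j+1]$ *bad* in either of two cases:

- Lemma 2(ii) fails in it, or $j=0$ and Lemma 2(iii) fails.
- A chain of potential ancestors starting within unit spatial distance of it, no later than time $j+1$, travels farther than $L^2$ before reaching time $\max(j-1,0)$.

Counting chains and using Azuma's inequality, the second event has probability at most $C\sigma^{-2}e^{CAL-cL^4}$. So, given the history up to time $\max(j-1,0)$, a cube is bad with probability at most some negligible $p$. Moreover, badness then depends only on the site variables within distance $2L^2$.

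Place vertices at positions $(iL^3,0)$ and times $jL^4$, with $i+j$ even and $j\ge0$. Join $(i,j)$ to $(i\pm1,j+1)$. Close a vertex if there is a bad cube within distance $2L^3$ and time $L^4$ of it.

Among any $N$ vertices we can select $N'\ge cN$ whose neighborhoods are separated by at least $L^3$ in space or in time. Each neighborhood offers at most $L^C$ choices of a bad cube, and at least half the chosen cubes have time indices of one parity. Successive conditioning bounds the probability that all $N$ vertices are closed by $(L^C\sqrt p)^{N'}$. The contour argument [17] then shows that each given vertex is reached from time 0 by an open path, w.o.p.

Linear interpolation of this path gives an admissible $\xi$, which may also wait at its last vertex for a time $L^4$. Hence, for each $t\ge h+\ell^2$, (14) holds w.o.p. at a deterministic point. Since $\pi_0\ge1/L$, it also holds in expectation.

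Finally, $\mathbb Eu_0$ is an average of $f_0$ over a time $h^2$. A parent of class 0 is chosen with probability at least $1/3$, so $(1-\mu)^{-n}f_0(n)$ is nondecreasing. Comparing $f_0(n)$ with the averages just before and just after it proves part (a), because $\theta h^2\to0$.

## 6. Fitness Collapse

### 6.1. The error threshold

If $\mu>sL$, a cell of class 0 has on average at most $(1-\mu)(1+\beta)<1$ daughters of class 0. We may therefore assume $\mu\le sL$.

**Lemma 4.** *Let $F_0$ be a finite set of cells of class 0, and let $F_n$ be their descendants of class 0 in generation $n$. For a vector $k$ with $|k|\le1$, let $N_n=\mathbb E\sum_{x\in F_n}e^{k\cdot x}$. Then*
$$N_n\le2N_0\exp\{[(1+o(1))A-\theta+C|k|^2]\,n\sigma\}.$$

*Proof.* A parent of class 0 with $i$ competitors of positive class is chosen with probability at most $1/3+i\beta(1+\beta)/9$.

Suppose $x\in F_n$ has a given neighbor of positive class. Their lineages must then meet a flag or stay apart for $\tau$ steps, an event of probability $(1+o(1))q$. In addition, some potential ancestor of $x$ lies in $F_{n-\tau}$. The last $\tau$ layers of arrows and flags are independent of $F_{n-\tau}$, and the mean number of potential ancestors is $1+O(\tau\beta)$. Summing over $x$ and using translation invariance bounds the weighted count of such $x$ by $(1+o(1))qN_{n-\tau}$.

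There are six neighbors, $6\beta q/9=A\sigma$, and $N_{n-\tau}\le(1-\mu)^{-\tau}N_n$. Thus
$$N_{n+1}\le(1-\mu)(1+C|k|^2\sigma)\,[1+(1+o(1))A\sigma]\,N_n.$$
The first $\tau$ steps cost at most an extra factor of 2. ∎

Taking $k=0$ gives exponential decay of class 0 when $\theta\ge(1+\epsilon)A$. In what follows we treat the remaining case, $(1+\epsilon)\ell\le\theta\le2A$.

### 6.2. Extinction of small families

**Lemma 5.** *A set of $N$ cells has descendants after $n\ge2$ generations with probability at most $CN(\ln n)/n+C\sqrt{\beta N}$.*

*Proof.* Without selection, a single cell has descendants with probability $p_n$, the density of coalescing lineages. The argument of Bramson and Griffeath [18] gives $p_n\le C(\ln n)/n$, as follows. Tile a layer by rhombi of side $a=\lceil2/\sqrt{p_n}\rceil$ and pair up lineages within each tile. The paired lineages have density at least $3p_n/4$. By the local central limit theorem, each pair merges within $a^2$ steps with probability at least $c/\ln a$. A density $p$ is therefore halved within $Cp^{-1}\ln(2/p)$ steps.

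Without selection, the number of descendants is also a martingale. Each *mixed* site, with some but not all of its parents in the family, adds $2/9$ to its variance. We may assume $N<1/\beta$. Stop when the family size reaches $1/\beta$, which happens with probability at most $\beta N$. The stopped size is at most $3/\beta$, so the mean number of mixed sites is at most $CN/\beta$.

Selection changes the probability of joining the family only at mixed sites, and by at most $\beta$. By the chain rule and convexity, the stopped neutral family has relative entropy at most $C\beta^2\cdot N/\beta$ with respect to the true one. Pinsker's inequality completes the proof. ∎

These two lemmas limit how far class 0 can travel. Start from the cells of class 0 in a unit square centered at the origin. For $1\le t\le C$ and $R\ge1$,
$$\mathbb P(\text{a descendant of class 0 lies in }|x|>R\text{ at time }t)\le e^{C\ell^2-R/8}.\tag{15}$$
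To see this, look $\lceil1/(sL)\rceil$ generations before time $t$. By Lemma 4, the mean number of descendants of class 0 beyond radius $R/2$ is at most $\sigma^{-1}e^{C\ell^2-R/4}$. Lemma 5 bounds the chance that their families last until $t$. By counting chains of potential ancestors, the others cross the remaining distance with probability at most $CR^2\sigma^{-1}e^{-cR^2L^2}$.

### 6.3. The ratchet threshold

We show that surviving cells of class 0 must be accompanied by many mutated cells. When $\theta>\ell$, the frontier has no room for them.

Choose a constant $T'$ with $(1+\epsilon)(1-e^{1-T'})\ge1+2\epsilon/3$, and put $z(t)=e^{t-T'}$. Divide $[1,T']$ into equal intervals whose length $\delta$ is of order $\ell^{-1+\epsilon/2}$. Our bound on $M$ ensures that
$$e^{CA\delta}=L^{o(1)},\qquad\ell^{C/\delta}=L^{o(1)}.\tag{16}$$

Let $K$ be the heat kernel of $D\nabla^2$ at time $\ell^{-2}$. Define
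$$a(x,t)=s\sum_yK(x-y)\mathbf 1\{m(y,t)=0\},\qquad G(x,t)=s\sum_yK(x-y)z(t)^{m(y,t)}.$$
Then $a\le G\le CL$. Let $\mathcal H(r,R)$ be the event that
$$a(x)\le\max\{rG(x),\ \ell^{-50}\}\quad\text{for all }|x|\le R.$$

**Lemma 6.** *Let $[t_0,t_1]$ be one of these intervals, and let $0<r\le1$ and $R\le\ell^4$. Put*
$$r'=r\,\ell^{50}\exp\left(-\theta\int_{t_0}^{t_1}z\,dt\right).$$
*The probability that $\mathcal H(r,R)$ holds at $t_0$ and $\mathcal H(r',R-\ell^2)$ fails at $t_1$ is at most $C\ell^{-29}$.*

*Proof.* **Step 1: predicting the mean class.** Solve
$$\partial_tU=D\nabla^2U+WU+VU,\qquad V=\sum_jjU_j,\qquad U(t_0)=u(t_0).$$
The solution stays in the simplex, where the reaction term has Lipschitz constant $CA$. Apply (7) within distance $L$ of a given site, and the bound $L^C$ on its left side farther away. Gronwall's inequality and (16) give $|u-U|\le L^{o(1)}\eta$ there. By Lemma 2(i), at each site of the interval,
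$$|\hat m-V|\le h^{1/5}\quad\text{w.o.p.}\tag{17}$$
The field $V\in[0,A]$ is known at time $t_0$, so we may use it to construct test functions.

**Step 2: an approximate supermartingale.** We use a variant of the log-Laplace equation for branching populations [19]. Fix $x$ and $0<\lambda\le16\ell^{50}$, and let $\nu=\min(\lambda/r',\ell^{50})$. Solve backward in time
$$\begin{aligned}(\partial_t+D\nabla^2+V-\theta+\theta z)\phi&=\tfrac12\phi^2,&\phi(t_1)&=\lambda K(x-\cdot),\\(\partial_t+D\nabla^2+V-\theta)g&=\tfrac12\phi g+\tfrac14g^2,&g(t_1)&=\nu K(x-\cdot).\end{aligned}\tag{18}$$
The maximum principle gives
$$0\le\phi,g\le4A+\frac4{t_1-t},\qquad g\le\frac{\phi}{r'}\exp\left(-\theta\int_t^{t_1}z\right).\tag{19}$$
It also bounds both functions by $\ell^C$ and by $L^{o(1)}e^{-|y-x|}$. Duhamel's formula bounds their gradients by $\ell^C$. Differentiating the equations for $U$, $\phi$ and $g$ and using (16) shows that $\phi$ and $g$ are tame.

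Set
$$X=\gamma^{-1}\langle g\mathbf 1_{m=0}\rangle,\qquad Y=\gamma^{-1}\langle\phi z^m\rangle,\qquad\Phi=(1-e^{-X})e^{-Y}.$$
By Lemma 1, the drift of $\Phi$ is
$$e^{-X-Y}\left(b_X-\tfrac12v_{XX}-v_{XY}\right)-\Phi\left(b_Y-\tfrac12v_{YY}\right),$$
where the subscripts denote the rates (5) for $X$ and $Y$. We have $(\partial_t+W^{\mathsf T})z^m\ge\theta(z-1)z^m$ and $z^{2m}\le z^m$. With $\hat z=\sum_jz^j\hat u_j$, equations (5) and (18) give
$$\begin{aligned}b_Y-\tfrac12v_{YY}&\ge\gamma^{-1}\langle(\hat m-V)\phi z^m\rangle,\\ b_X-\tfrac12v_{XX}-v_{XY}&=\gamma^{-1}\left\langle g\mathbf 1_{m=0}\left[\hat m-V+\phi\left(\hat z-\tfrac12\right)+\tfrac12g\left(\hat u_0-\tfrac12\right)\right]\right\rangle.\end{aligned}$$

Suppose $\hat z(y)>1/2$. Outside an event of negligible probability, Lemma 2(i) then gives $\hat z\ge1/3$ on at least half the sites within distance $h$ of $y$. Since $Y$ differs negligibly from $\gamma^{-1}\langle\phi\hat z\rangle$, it follows that
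$$\phi(y)\le C\gamma h^{-2}Y+h\ell^C.$$
In the same way, $\hat u_0(y)>1/2$ implies $g(y)\le C\gamma h^{-2}X+h\ell^C$. Together with (17), these bounds show that the drift is at most
$$Ch^{1/5}(Xe^{-X}+Ye^{-Y})+C\gamma h^{-2}X(X+Y)e^{-X-Y},$$
apart from a term of negligible mean. Writing $\mathcal H_0$ for the event $\mathcal H(r,R)$ at time $t_0$, we obtain
$$\mathbb E[\Phi(t_1);\mathcal H_0]\le\mathbb E[\Phi(t_0);\mathcal H_0]+L^{-c}.\tag{20}$$

**Step 3: the initial value.** Let $t'=t_0+\ell^{-2}$. Regard (18) as linear equations. By (19), their potentials are $O(\ell^2)$ on $[t_0,t']$, so the Feynman–Kac formula gives
$$X(t_0)\le C\int g(y,t')\,a(y,t_0)\,dy,\qquad Y(t_0)\ge c\int\phi(y,t')\,G(y,t_0)\,dy.$$
Take $|x|\le R-\ell^2$. The region $|y-x|>\ell^2$ contributes negligibly to the first integral. On $\mathcal H_0$, equation (19) and the definition of $r'$ then give
$$X(t_0)\le C\ell^{-50}Y(t_0)+C\ell^{-44}.$$
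Hence $\Phi(t_0)\le Xe^{-Y}\le C\ell^{-44}$.

**Step 4: the final value.** Suppose that at time $t_1$
$$a(x)>\tfrac18\max\{r'G(x),\ \ell^{-50}\}.\tag{21}$$
Then $\ell^{-50}/8\le G(x)\le CL$. One of $O(\ell)$ dyadic values of $\lambda$ therefore satisfies $1\le\lambda G(x)<2$. For this value, $Y(t_1)<2$ and $X(t_1)\ge1/8$, so $\Phi(t_1)\ge c$. By (20), the probability that $\mathcal H_0$ and (21) both occur is at most $C\ell^{-43}$.

Sum this bound over a grid of mesh $\ell^{-3}$ in $|x|\le R-\ell^2$, which has $O(\ell^{14})$ points. Moving $x$ by $O(\ell^{-3})$ changes $K(x-y)$ by at most a factor of 2 when $|x-y|\le1$, and more distant sites contribute negligibly. Thus, if (21) occurs at no grid point, $\mathcal H(r',R-\ell^2)$ holds. ∎

We can now finish the proof of part (b). The event $\mathcal H(1,\ell^4)$ always holds at time 1. Apply Lemma 6 on each of the at most $\ell$ intervals. By (16), the final ratio is
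$$r=L^{o(1)}e^{-\theta(1-e^{1-T'})}\le L^{-1-\epsilon/2}.$$
Since $G\le CL$, this makes $rG<\ell^{-50}$. Except with probability $C\ell^{-28}$, we therefore have $a(x,T')\le\ell^{-50}$ for $|x|\le2\ell^3$.

Integrating over $x$ shows that at most $C\ell^{-44}/s$ cells of class 0 remain in $|x|\le\ell^3$. By Lemma 5, they have descendants at time $T'+1$ with probability at most $C\ell^{-21}$.

Combine this with (15). In any initial configuration, the cells of class 0 in a unit square $i\in\mathbb Z^2$ have a descendant of class 0 in square $j$ at time $T'+1$ with probability at most
$$\min\{\ell^{-20},\ e^{C\ell^2-|i-j|/8}\}.$$
For small $s$, the sum of these bounds over $i$ is below $1/2$. By the Markov property, a given square contains class 0 at time $k(T'+1)$ with probability at most $2^{-k}$.

In every case of part (b), class 0 thus decays exponentially, uniformly in the initial configuration. A site in generation $2n$ depends on only $O(n^2)$ sites of generation $n$. With probability exponentially close to one, none of these has class 0. The site then evolves as in the model with $M-1$ classes, which also satisfies the hypothesis of (b) if $M\ge3$. Induction on $M$ completes the proof of the theorem.

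## 7. Conclusions

We have found the weak-selection phase boundary of a flat three-dimensional range expansion, including its amplitude and its dependence on the number of classes. The threshold grows linearly with $M-1$ until $M\approx\ln\ln(1/s)$ and then saturates. This establishes, at weak selection, a plateau of the kind observed in [5]. On the plateau, $\mu_c$ is of order $s\ln\ln(1/s)/\ln(1/s)$. It is therefore asymptotically smaller than any linear law and larger than any multiple of the two-class crossover law.

Equations (1) and (3) also fix constants that were previously fitted. For small $\theta$, $\pi_0=1-\theta+O(\theta^2)$. The coefficient $A_{\rm 3D}$ of [5] thus has the limiting value $3\sqrt3/(4\pi)\approx0.41$ for every fixed $M$, compared with the fits 0.46 for $M=2$ and 0.3 for $M=40$. The plateau formula gives $\mu_c/s$ between 0.80 and 0.89 for $0.01\le s\le0.15$, close to the fitted slope 0.81. Those values of $s$ lie far outside the range of our proof, so this last agreement may be accidental.

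The theorem confines the transition to a window of vanishing relative width. It says nothing about the critical exponents inside that window or about inflating frontiers. It also does not cover $M=\infty$ at fixed $s$. We conjecture that the plateau value remains correct there, but a proof would have to control fit cells invading arbitrarily unfit regions, where (16) fails.
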